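# Max-Sum Diversification Beyond the Factor 2: Local Search and Query Lower Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Max-sum diversification asks for an independent set of a matroid that maximizes a monotone submodular function plus a sum of pairwise metric distances. Borodin, Jain, Lee and Ye obtain half of the optimum. For a cardinality constraint, Abboud, Cohen-Addad, Lee and Manurangsi obtain a fraction $1-1/e-\epsilon$ in randomized time $n^{O(\log n/\epsilon^4)}$. We improve both results with one deterministic local search algorithm, which works for every matroid of rank $p$ on $n$ elements. In time $n^{O(1/\epsilon)}$ it obtains a fraction $\frac12+\frac1{400}(p/n)^\epsilon$. In time $n^{O(\log(2n/p)/\epsilon^2)}$ it obtains a fraction $1-1/e-\epsilon$. We also prove, without any complexity assumption, that a fraction $\frac12+n^{-\epsilon}$ requires $n^{\Omega(1/\epsilon)}$ independence queries. Thus, for matroids given by an oracle, polynomial time achieves $\frac12+n^{-\epsilon}$ for every fixed $\epsilon>0$ and large $n$, and cannot achieve $\frac12+n^{-o(1)}$.

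## 1 Introduction

Search engines, summarization systems and portfolio managers all select a few items that should be both valuable and unlike one another. Max-sum diversification models value by a set function $f$ and dissimilarity by a metric $d$. The objective is $\phi(S)=f(S)+\lambda d(S)$, where $d(S)$ is the sum of the distances within $S$.

Gollapudi and Sharma [16] introduced the problem for modular $f$. Borodin, Jain, Lee and Ye [8] allowed any monotone submodular $f$. They proved that a greedy algorithm is a 2-approximation under a cardinality constraint, and that local search is a 2-approximation under a matroid constraint. If planted clique is hard, no smaller constant is possible in polynomial time. This leaves open how far above one half of the optimum an algorithm can get in a given amount of time.

Our first result concerns polynomial time. For every fixed $\epsilon>0$ and large $n$, we achieve approximation ratio $2-n^{-\epsilon}$ under any matroid constraint. The same solution meets a stronger bound in which the quality term has coefficient $1-1/e-\epsilon$. The algorithm guesses a few elements of an optimal solution $O$ and uses them to estimate, from below, the average distance of every point to $O$. Local search then looks for a set whose elements have large estimates and whose own average distances do not fall below the estimates.

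Our second result uses more guesses. In time $n^{O(\log(2n/p)/\epsilon^2)}$, where $p$ is the rank, the coefficient of the distance term rises to $1-\epsilon$. This gives a fraction $1-1/e-\epsilon$ overall, and the time is polynomial when $p=\Omega(n)$.

Our last result shows that these running times are essentially necessary when the matroid is given by an independence oracle. The exponent $1/\epsilon$ in the first result is optimal up to a constant factor. The exponent $\log n$ in the second is optimal up to a factor $O(\log\log n)$.

Section 2 reviews earlier work and Section 3 states the problem. Section 4 gives the algorithm and its polynomial-time guarantee, and Section 5 gives the quasi-polynomial guarantee. Section 6 proves the lower bound, and Section 7 lists open questions.

## 2 Related Work

The case $f=0$ with a cardinality constraint is max-sum dispersion. Ravi, Rosenkrantz and Tayi [22] gave a 4-approximation. Hassin, Rubinstein and Tamir [18] obtained the ratio $2-1/\lceil p/2\rceil$. Birnbaum and Goldman [7] obtained $(2p-2)/(p+t-2)$ by adding $t$ points at a time. In polynomial time these algorithms improve on 2 by $O(1/p)$, which is $O(n^{-r})$ when $p=n^r$. Our improvement is $n^{-\epsilon}$ for arbitrarily small $\epsilon$. For dispersion under a matroid constraint, the factor 2 was also proved by Abbassi, Mirrokni and Thakur [1].

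The closest later work is by Abboud, Cohen-Addad, Lee and Manurangsi [2]. Building on Barman [6], they give an $n^{O(\log n/\epsilon^4)}$-time approximation scheme for dispersion. In the same time, they obtain a fraction $1-1/e-\epsilon$ for diversification by a randomized algorithm. Both results are for a cardinality constraint. Theorem 2 below holds for all matroids, is deterministic, and has a smaller exponent.

Cevallos, Eisenbrand and Zenklusen [12] obtain near-optimal guarantees for distances of negative type, an assumption that general metrics need not satisfy. We use their idea of adding a distance potential to a non-oblivious submodular potential. Our submodular potential is that of Buchbinder and Feldman [10], which builds on Filmus and Ward [15].

Several other ingredients have known sources. Enumerating samples of an optimal solution goes back to Arora, Karger and Karpinski [3]. Guessing a center and treating remote points separately appears in [2]. Our logarithmic estimator is in the style of Catoni [11]. For graphs containing a $p$-clique, the algorithm of Feige and Seltser [14] finds a $p$-subgraph of density $n^{-\epsilon}$ in time $n^{O(1/\epsilon)}$, as noted in [21]. Theorem 1 can be seen as an analogue for arbitrary metrics and matroids. Our lower bound combines a variant of the matroids of Balcan and Harvey [5] with an interpolation argument of the kind used by Arora and Sudan [4] and by Guth and Katz [17].

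## 3 Problem Formulation

Let $d$ be a metric on a set $U$ of $n$ elements. Write $d(u,S)=\sum_{v\in S}d(u,v)$ and $d(S)=\sum_{\{u,v\}\subseteq S}d(u,v)$. We use $+$ and $-$ for insertion and deletion.

**Problem 1. Max-Sum Diversification.** Given a matroid of rank $p$ on $U$, a monotone submodular function $f$ with $f(\emptyset)=0$, and $\lambda\ge0$, find a set $S$ that

$$\begin{array}{ll}\text{maximizes}&\phi(S)=f(S)+\lambda d(S)\\ \text{subject to}&S\text{ is independent.}\end{array}$$

The function and the matroid are given by value and independence oracles. Since $\phi$ is monotone, some basis $O$ is optimal, and we fix one. An algorithm *obtains a fraction* $\rho$ if its output has value at least $\rho\,\phi(O)$, in expectation if it is randomized.

Two limits are known, already for a cardinality constraint. A constant fraction above $1-1/e$ is NP-hard to obtain even when $\lambda=0$ [13]. Next, suppose that 3SAT on $N$ variables has no $2^{N^{1-\Omega(1)}}$-time algorithm. The revised version of Manurangsi [21] shows that, for each fixed $\epsilon\in(0,1)$, no polynomial-time algorithm then distinguishes graphs with a $p$-clique from graphs whose $p$-subgraphs all have density at most $2^{-(\log n)^{1-\epsilon}}$. Giving edges length 2 and non-edges length 1 rules out the fraction $\frac12+2^{-(\log n)^{1-\epsilon}}$.

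We use three standard results.

- **Basis exchange [9].** For bases $S$ and $O$ there is a bijection $\sigma:S\to O$, equal to the identity on $S\cap O$, such that $S-b+\sigma(b)$ is a basis for every $b\in S$.
- **Hoeffding's lemma [20].** If a random variable satisfies $|Z|\le w$, then $\ln\mathbb E e^Z\le\mathbb EZ+w^2/2$.
- **Bézout's inequality [19].** Take two non-proportional irreducible polynomials of degree at most $E$ in three variables over an algebraically closed field. Their common zero set has dimension at most one and at most $E^2$ irreducible components.

## 4 Matroids and Local Search

**Theorem 1.** *Let $0<\epsilon\le1/10$. A deterministic algorithm with running time $n^{O(1/\epsilon)}$ finds a basis $S$ with*

$$\phi(S)\ge\Big(1-\frac1e-\epsilon\Big)f(O)+\Big(\frac12+\frac{(p/n)^\epsilon}{400}\Big)\lambda d(O).$$

*In particular, it obtains a fraction $\frac12+\frac1{400}(p/n)^\epsilon$.*

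We describe the algorithm in a form that also serves Section 5. It has two parameters, an integer $t\ge3$ and a real $a>0$. If $p\le t$ we enumerate all bases, so assume $p>t$. Put

$$L=\frac{\ln(2n/p)}t,\qquad \ell=\lceil1/\epsilon\rceil,\qquad \zeta=\frac{\epsilon}{1000n},\qquad \mu=\frac{\lambda p^2}2.$$

For a basis $S$ and a point $s\in U$, let

$$h_S(s)=\frac{d(s,S)}p,\qquad \bar d(S)=\frac1p\sum_{s\in S}h_S(s)=\frac{2d(S)}{p^2}.$$

Thus $\phi=f+\mu\bar d$ on bases. Write $h=h_O$ and $\Delta=\bar d(O)>0$. Averaging the triangle inequality over $O$ gives

$$|d(s,u)-h(s)|\le h(u)\qquad(s,u\in U).\tag{1}$$

**Guesses.** A *guess* consists of a set $T$ of $t$ elements, a center $c\in U$, a radius $R\in\{d(c,u):u\in U\}$, and a scale $\delta=2^{-i}d(u,v)$, where $u\ne v$ and $0\le i\le2\log_2p$ is an integer. A basis is *admissible* if it contains $T$ and its other elements lie within distance $R$ of $c$.

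In the *correct* guess, $T$ consists of $t$ elements of $O$ with the largest values of $h$, the center $c$ minimizes $h$ on $O-T$, the radius is $R=\max_{u\in O-T}d(c,u)$, and $\Delta\le\delta\le2\Delta$. Such a scale exists because the diameter of $O$ lies between $\Delta$ and $p^2\Delta/2$. For this guess $O$ is admissible. Define

$$\tau=\frac1{p\Delta}\sum_{s\in T}h(s).$$

The average of $h$ over $O$ is $\Delta$, and $h\le\tau p\Delta/t$ on $O-T$. Together with (1), this gives

$$t/p\le\tau\le1,\qquad h(c)\le\Delta,\qquad R\le2\tau p\Delta/t.\tag{2}$$

**Distance potentials.** Let $\eta=a\delta/t$ and $\xi=4R/(p\eta)$. Each guess will come with a list of at most $n^{2t}$ *candidate* functions $H:U\to\mathbb R$. For a candidate $H$, define

$$V_H(S)=\frac1p\sum_{s\in S}H(s)-\eta\ln\Big(\frac1p\sum_{s\in U}e^{(H(s)-h_S(s))/\eta}\Big),$$

$$\Psi_0(S)=\frac{\bar d(S)}2,\qquad \Psi_H(S)=\frac{V_H(S)+\xi\Psi_0(S)}{1+\xi}.$$

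**Quality potential.** As in [10], each element of $S$ carries a color from $\{1,\dots,\ell\}$. Let $S[J]$ be the set of elements whose color lies in $J$. Let $F_i(S)$ be the average of $f(S[J])$ over all sets $J$ of $i$ colors. With $\beta=1+1/\ell$, put

$$g(S)=\sum_{i=1}^\ell\frac{\beta^{i-\ell-1}}iF_i(S),\qquad \alpha=1-\beta^{-\ell}.$$

Then $0\le g(S)\le\ell f(S)$. Since $\beta^{\ell+1}\ge e$, we have $\alpha-\zeta\ge1-1/e-\epsilon$.

A *move* deletes one element and inserts one element with any color, so that the result is an admissible basis. The two elements may coincide.

**LOCAL SEARCH ALGORITHM**

> for each guess, each candidate $H$, and each $\Psi\in\{\Psi_0,\Psi_H\}$
> &emsp;let $S$ be an admissible basis, colored arbitrarily (skip if there is none)
> &emsp;repeat $N=\lceil p(\ell+4p)/\zeta\rceil$ times
> &emsp;&emsp;record $S$
> &emsp;&emsp;apply the move that maximizes $g+\mu\Psi$
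> return the recorded set with the largest value of $\phi$

The analysis takes five lemmas, all for the correct guess. Let $S$ be an admissible colored basis and let $\sigma:S\to O$ be an exchange bijection. Put $S_b=S-b+\sigma(b)$. Since $\sigma$ fixes $T$, every $S_b$ is admissible, and

$$d(b,\sigma(b))\le2R.\tag{3}$$

Let $S_{b,j}$ be $S_b$ with $\sigma(b)$ given color $j$. For a potential $A$, define

$$\Gamma A(S)=\frac1\ell\sum_{b\in S}\sum_{j=1}^\ell\big[A(S_{b,j})-A(S)\big].$$

The operator $\Gamma$ is linear, and some move increases $A$ by at least $\Gamma A(S)/p$. If $A$ ignores colors, then $\Gamma A(S)=\sum_b[A(S_b)-A(S)]$.

**Lemma 1.** $\Gamma g(S)\ge\alpha f(O)-f(S)$.

This is the argument of Buchbinder and Feldman [10]. The Appendix proves it in this form. For the distance potentials, put

$$W=\frac1{p^2}\sum_{b\in S}d(b,O-\sigma(b)),\qquad m=\frac1p\sum_{b\in S}d(b,\sigma(b)).$$

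**Lemma 2.** *We have* (a) $\Gamma\Psi_0(S)=W-\bar d(S)$, (b) $W\ge(1+\tau)\Delta/2$, *and* (c) $m\le4W$.

*Proof.* For every $b\in S$, including those with $\sigma(b)=b$,

$$d(S_b)-d(S)=d(\sigma(b),S)-d(b,\sigma(b))-d(b,S).$$

The sum over $b$ is $p^2W-2d(S)$. This proves (a).

For any point $b$ and any set $X$ of $p-1$ points, summing the triangle inequality over the pairs in $X$ gives $(p-2)d(b,X)\ge d(X)$. For $b\in S-T$, apply this to $X=O-\sigma(b)$, for which $d(X)=p^2\Delta/2-p\,h(\sigma(b))$. For $b\in T$, use $d(b,O-b)=p\,h(b)$. Since $\sigma$ maps $S-T$ onto $O-T$,

$$W\ge\tau\Delta+\frac{(p-t)-2(1-\tau)}{2(p-2)}\,\Delta.$$

As $t\le\tau p$, the numerator is at least $(p-2)(1-\tau)$. This proves (b).

The triangle inequality through each point of $O-\sigma(b)$ gives

$$(p-1)\,d(b,\sigma(b))\le d(b,O-\sigma(b))+d(\sigma(b),O).$$

Summing over $b$ yields $m\le\frac p{p-1}(W+\Delta)$. Since $p\ge4$ and $\Delta\le2W$, part (c) follows. ∎

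**Lemma 3.** *For every function $H$,*

$$V_H(S)\le\bar d(S)\qquad\text{and}\qquad\Gamma\Psi_H(S)\ge\frac{V_H(O)}{1+\xi}-\bar d(S).$$

*Proof.* Let $M(S)$ be the term subtracted in the definition of $V_H(S)$. Restricting its sum to $s\in S$ and applying Jensen's inequality gives

$$M(S)\ge\frac1p\sum_{s\in S}\big(H(s)-h_S(s)\big).$$

This is the first claim.

Let $\mathbb E$ denote expectation over $s\in U$ drawn with probability proportional to $e^{(H(s)-h_S(s))/\eta}$. Put

$$z_b(s)=h_S(s)-h_{S_b}(s)=\frac{d(s,b)-d(s,\sigma(b))}p.$$

Then $|z_b|\le d(b,\sigma(b))/p$ and $\sum_bz_b=h_S-h$. Hoeffding's lemma and Jensen's inequality give, respectively,

$$M(S_b)-M(S)=\eta\ln\mathbb Ee^{z_b/\eta}\le\mathbb Ez_b+\frac{d(b,\sigma(b))^2}{2\eta p^2},$$

$$M(O)-M(S)=\eta\ln\mathbb Ee^{\sum_bz_b/\eta}\ge\sum_b\mathbb Ez_b.$$

By (3) and Lemma 2(c), the quadratic terms sum to at most $Rm/(\eta p)\le\xi W$. Hence $\Gamma M(S)\le M(O)-M(S)+\xi W$.

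The changes in the linear part of $V_H$ sum exactly to its value at $O$ minus its value at $S$. Therefore

$$\Gamma V_H(S)\ge V_H(O)-V_H(S)-\xi W\ge V_H(O)-\bar d(S)-\xi W.$$

Add $\xi\,\Gamma\Psi_0(S)=\xi W-\xi\bar d(S)$ and divide by $1+\xi$. ∎

The next lemma reduces the problem to finding one candidate with a large value at $O$. When $T$ carries much of the distance in $O$, the potential $\Psi_0$ already beats one half. Otherwise $\xi$ is small, and $\Psi_H$ loses little.

**Lemma 4.** *Suppose that some candidate $H$ satisfies $V_H(O)\ge\Lambda\Delta$ with $\Lambda\ge0$, and that*

$$|H(s)-H(s')|\le d(s,s')+2\delta\qquad(s,s'\in U).\tag{4}$$

*Then the output has value at least $(\alpha-\zeta)f(O)+(\rho-\zeta)\lambda d(O)$, where*

$$\rho=\max\Big\{\frac{1+\tau}2,\ \frac\Lambda{1+8\tau/a}\Big\}.$$

*Proof.* By (2) and $\delta\ge\Delta$, we have $\xi\le8\tau/a$. By Lemmas 2 and 3, one potential $\Psi\in\{\Psi_0,\Psi_H\}$ satisfies $\Gamma\Psi(S)\ge\rho\Delta-\bar d(S)$ for all admissible $S$. Put $\Phi=g+\mu\Psi$. By Lemma 1,

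$$\Gamma\Phi(S)\ge\alpha f(O)+\rho\lambda d(O)-\phi(S).\tag{5}$$

We now bound the range of $\Phi$. Since $\Psi\le\bar d$, we have $\Phi(S)\le\ell\phi(S)\le\ell\phi(O)$. By (3) and (4), the linear parts of $V_H(S)$ and $V_H(O)$ differ by at most $2R+2\delta$. Also $|h_S-h|\le2R$ everywhere, so $|M(S)-M(O)|\le2R$. Using (2), $t\ge3$ and $p\ge4$, we get

$$V_H(S)\ge-4R-2\delta\ge-4p\Delta.$$

Hence $\Phi(S)\ge-4p\mu\Delta\ge-4p\,\phi(O)$.

Suppose that every set recorded in the run with $\Psi$ violates the claimed bound. By (5), each move then raises $\Phi$ by more than $\zeta\phi(O)/p$. The $N$ moves raise it by more than $(\ell+4p)\phi(O)$, which exceeds its range. ∎

It remains to construct the candidates. For $u,v,s\in U$, let

$$X_{uv}(s)=\tfrac12\big(d(s,u)+d(s,v)-d(u,v)\big).$$

The triangle inequality gives $0\le X_{uv}(s)\le\min\{d(s,u),d(s,v)\}$. For each sequence $(u_1,v_1),\dots,(u_t,v_t)$ of pairs from $U$, define

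$$G(s)=\eta\sum_{j=1}^t\ln\Big(1+\frac{X_{u_jv_j}(s)}{a\delta}\Big),\qquad H(s)=\max\Big\{G(s),\ d(s,c)-\frac{3\delta}2\Big\}.\tag{6}$$

Each $X_{uv}$ is 1-Lipschitz in $s$, and hence so are $G$ and $H$. Thus (4) holds.

**Lemma 5.** *If $a=e^{-56L}$, then some candidate of the form (6) satisfies $V_H(O)\ge(\frac12+\frac a{30})\Delta$.*

*Proof.* Draw all $u_j$ and $v_j$ independently and uniformly from $O$. We show that the bound holds in expectation. Put $\theta(s)=h(s)-\Delta/2$. For a single random pair, $X=X_{uv}(s)$ satisfies

$$\mathbb EX=\theta(s),\qquad\mathbb EX^2\le\mathbb E\big[d(s,u)d(s,v)\big]=h(s)^2.$$

In terms of $\theta$,

$$V_H(O)=\frac\Delta2+\frac1p\sum_{s\in O}H(s)-\eta\ln\Big(\frac1p\sum_{s\in U}e^{(H(s)-\theta(s))/\eta}\Big).\tag{7}$$

First consider the logarithmic term. By independence,

$$\mathbb Ee^{G(s)/\eta}=\Big(1+\frac{\theta(s)}{a\delta}\Big)^t\le e^{\theta(s)/\eta}.$$

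By (1) and (2), $d(s,c)-3\delta/2\le\theta(s)$. Hence $\mathbb Ee^{(H(s)-\theta(s))/\eta}\le2$ for every $s$. By Jensen's inequality, the term subtracted in (7) has expectation at most $\eta\ln(2n/p)=a\delta L$.

Next consider the linear term. Put $B=14\Delta$ and $\kappa=\frac{a\delta}B\ln(1+\frac B{a\delta})$, so that $0<\kappa\le1$. We claim that

$$\mathbb EH(s)\ge\kappa\big(\theta(s)-h(s)/4\big).\tag{8}$$

There are two cases.

1. Suppose $h(s)\le B$. Concavity and monotonicity of the logarithm give
$$a\delta\ln\Big(1+\frac X{a\delta}\Big)\ge\kappa\min\{X,B\}\ge\kappa\Big(X-\frac{X^2}{4B}\Big).$$
So $\mathbb EG(s)\ge\kappa\big(\theta(s)-h(s)^2/(4B)\big)$, which implies (8).

2. Suppose $h(s)>B$. By (1), (2) and $\delta\le2\Delta$,
$$H(s)\ge h(s)-4\Delta=\theta(s)-\tfrac72\Delta\ge\theta(s)-h(s)/4>0.$$
Since $\kappa\le1$, this implies (8).

Over $O$, the function $\theta-h/4$ has average $\Delta/4$. So the linear term in (7) has expectation at least

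$$\frac{\kappa\Delta}4=\frac{a\delta}{56}\ln\Big(1+\frac{14\Delta}{a\delta}\Big)\ge\frac{a\delta}{56}\ln\frac7a=a\delta L+\frac{\ln7}{56}\,a\delta.$$

The terms $a\delta L$ cancel. Since $(\ln7)/56>1/30$ and $\delta\ge\Delta$, the lemma follows. ∎

*Proof of Theorem 1.* Take $t=\lceil112/\epsilon\rceil$, $a=e^{-56L}<1$, and the candidates (6). Apply Lemma 4 with $\Lambda=\frac12+\frac a{30}$.

If $\tau\ge a^2/160$, then $\rho\ge\frac12+\frac{a^2}{320}$. Otherwise $8\tau/a\le a/20$, and

$$\rho\ge\frac{1/2+a/30}{1+a/20}\ge\frac12+\frac a{126}\ge\frac12+\frac{a^2}{320}.$$

Now $a^2=(p/(2n))^{112/t}\ge0.93\,(p/n)^\epsilon$ and $\zeta\le10^{-4}(p/n)^\epsilon$. Therefore $\rho-\zeta\ge\frac12+\frac1{400}(p/n)^\epsilon$, which gives the stated inequality. The last assertion holds because $1-1/e-\epsilon>0.53$.

There are $n^{O(t)}$ runs. Each finds its initial basis by extending $T$ greedily and then examines polynomially many moves. Evaluating $g$ takes $2^\ell$ value queries. The total time is $2^\ell n^{O(t)}=n^{O(1/\epsilon)}$. ∎

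Exact logarithms and exponentials are not needed. Suppose $\Phi$ is evaluated with additive error at most $\zeta\mu\delta/(8p)$. For the correct guess this is at most $\zeta\phi(O)/(4p)$, so Lemma 4 remains valid with $2N$ moves.

**Corollary 1.** *For every fixed $\epsilon>0$ and all sufficiently large $n$, a deterministic polynomial-time algorithm obtains a fraction $\frac12+n^{-\epsilon}$. Its approximation ratio is at most $2-n^{-\epsilon}$.*

*Proof.* Apply Theorem 1 with $\min\{\epsilon/2,1/10\}$ in place of $\epsilon$. ∎

## 5 Quasi-Polynomial Time

With a larger sample, the same algorithm recovers almost all of the distance term. Only the parameters and the candidates change.

**Theorem 2.** *Let $0<\epsilon\le1/10$. A deterministic algorithm with running time $n^{O(\log(2n/p)/\epsilon^2)}$ finds a basis $S$ with*

$$\phi(S)\ge(1-1/e-\epsilon)f(O)+(1-\epsilon)\lambda d(O).$$

*Proof.* Take $t=\lceil100\ln(2n/p)/\epsilon^2\rceil$ and $a=20/\epsilon$. Define $Y_c=0$ and

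$$Y_u(s)=\frac{d(s,u)-d(s,c)}{d(u,c)}\in[-1,1]\qquad(u\ne c).$$

The candidates are the functions

$$H(s)=d(s,c)+\frac\delta t\sum_{j=1}^tY_{u_j}(s),\qquad u_1,\dots,u_t\in U.$$

They all satisfy (4).

For the correct guess, draw the $u_j$ independently as follows. Each $u\in O-c$ has probability $d(u,c)/(p\delta)$. These probabilities sum to $h(c)/\delta\le1$, and the remaining probability goes to $c$. Then $\delta\,\mathbb EY_{u_j}(s)=h(s)-d(s,c)$, so $\mathbb EH(s)=h(s)$. Moreover,

$$\frac{H(s)-h(s)}\eta=\frac1a\sum_{j=1}^t\big(Y_{u_j}(s)-\mathbb EY_{u_j}(s)\big).$$

Hoeffding's lemma gives $\mathbb Ee^{(H(s)-h(s))/\eta}\le e^{t/(2a^2)}$. By Jensen's inequality, $\delta\le2\Delta$ and $L\le\epsilon^2/100$,

$$\mathbb EV_H(O)\ge\Delta-\eta\Big(\ln\frac np+\frac t{2a^2}\Big)\ge\Big(1-2aL-\frac1a\Big)\Delta\ge(1-0.45\epsilon)\Delta.$$

Some candidate attains this bound. Since $\tau\le1$, Lemma 4 applies with

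$$\rho\ge\frac{1-0.45\epsilon}{1+0.4\epsilon}\ge1-0.85\epsilon.$$

Hence $\rho-\zeta\ge1-\epsilon$. The running time is $2^\ell n^{O(t)}=n^{O(t)}$. ∎

**Corollary 2.** *For modular $f$, a fraction $1-\epsilon$ can be obtained in the time of Theorem 2. For matroids of rank $\Omega(n)$ and fixed $\epsilon$, polynomial time suffices for a fraction $1-\epsilon$ when $f$ is modular, and for $1-1/e-\epsilon$ in general.*

*Proof.* For modular $f$ we have $\Gamma f(S)=f(O)-f(S)$, so we may use $g=f$ and $\alpha=1$. If $p=\Omega(n)$, then $\log(2n/p)=O(1)$. ∎

## 6 Query Lower Bounds

In this section $f=0$ and $\lambda=1$. The algorithm knows the metric and the rank, has unlimited computing power, and must return an independent set. We count only its independence queries.

**Theorem 3.** *Let $D\ge3$ and $k\ge4$ be integers, and let $q\ge10^8k^6D^{10}$ be prime. There is a $\{1,2\}$-metric on $n=q^{D+1}$ points with the following property. Any randomized algorithm that obtains a fraction $\frac12+\frac2k$ for all matroids of rank $q$ makes at least $n^{(D-2)/2}$ queries in the worst case.*

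We construct a graph with many cliques of size $q$, and a matroid whose independent sets are all sparse in this graph. We then make one clique independent in a way that few queries can detect.

Let $U$ consist of all pairs $(x,\pi)$, where $x\in\mathbb F_q$ and $\pi$ is a univariate polynomial over $\mathbb F_q$ of degree less than $D$. Call $(x,\pi)$ and $(y,\pi')$ *adjacent* if $x\ne y$ and $\pi(y)=\pi'(x)$. Adjacent points have distance 2, and other distinct points have distance 1.

For $P\in\overline{\mathbb F}_q[X,Y,Z]$, let

$$A(P)=\{(x,\pi)\in U:\ P(x,Y,\pi(Y))\text{ is the zero polynomial}\}.$$

Put $E=24kD^2$. Let $\mathcal A$ be the family of distinct sets $A(P)$ with $P$ irreducible of total degree at most $E$.

Each point $(x,\pi)$ defines an irreducible curve $\{(x,y,\pi(y)):y\in\overline{\mathbb F}_q\}$, and distinct points define distinct curves. Distinct members of $\mathcal A$ come from non-proportional polynomials. A curve on which both polynomials vanish is a component of their common zero set. Bézout's inequality therefore gives

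$$|A\cap A'|\le E^2\qquad\text{for distinct }A,A'\in\mathcal A.\tag{9}$$

There are $q^{D(D+1)/2}$ symmetric polynomials $Q\in\mathbb F_q[X,Y]$ of degree less than $D$ in each variable. For each of them,

$$K_Q=A(Z-Q)=\{(x,Q(x,\cdot)):x\in\mathbb F_q\}$$

is a clique of size $q$ and a member of $\mathcal A$. By interpolation, any $D$ elements of $K_Q$ determine $Q$.

Put $w=\lceil\sqrt q/E\rceil$ and $\operatorname{cap}(j)=E^2j(4w-j)$. This function increases on $[0,2w]$, and $\operatorname{cap}(w)\ge3q$. For $\mathcal B\subseteq\mathcal A$, call $I$ independent in $\mathcal M(\mathcal B)$ if $|I|\le q$ and

$$\Big|I\cap\bigcup J\Big|\le\operatorname{cap}(|J|)\qquad\text{for all }J\subseteq\mathcal B\text{ with }|J|\le2w.\tag{10}$$

This is a variant of the construction in [5].

**Lemma 6.** *$\mathcal M(\mathcal B)$ is a matroid.*

*Proof.* Only augmentation needs proof. Let $I,I'$ be independent with $|I|<|I'|$. Call $J$ *tight* if (10) is an equality for $I$. The empty family is tight. Every tight family has fewer than $w$ members, since $\operatorname{cap}(w)>q$.

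Let $J_1,J_2$ be tight, and put $x=|J_1-J_2|$ and $y=|J_2-J_1|$. A point covered by both families is covered by $J_1\cap J_2$, or lies in one of $xy$ intersections bounded by (9). Hence

$$\begin{aligned}\Big|I\cap\bigcup(J_1\cup J_2)\Big|&\ge\operatorname{cap}(|J_1|)+\operatorname{cap}(|J_2|)-\operatorname{cap}(|J_1\cap J_2|)-E^2xy\\&=\operatorname{cap}(|J_1\cup J_2|)+E^2xy.\end{aligned}$$

Since $|J_1\cup J_2|<2w$, condition (10) forces $xy=0$. So the tight families form a chain. Let $J^*$ be the largest.

The set $I'$ has no more elements in $\bigcup J^*$ than $I$ has. So some $u\in I'-I$ lies outside $\bigcup J^*$. No tight family covers $u$, all capacities are integers, and $|I+u|\le q$. Thus $I+u$ is independent. ∎

Write $\mathcal M_*=\mathcal M(\mathcal A)$ and $\mathcal M_Q=\mathcal M(\mathcal A-\{K_Q\})$. By (9), any $j\le2w$ other members of $\mathcal A$ cover at most $E^2j\le\operatorname{cap}(j)$ points of $K_Q$. So $K_Q$ is independent in $\mathcal M_Q$. This matroid therefore has rank $q$ and optimum $q(q-1)$.

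**Lemma 7.** *For any set $I$, there are at most $q^D$ polynomials $Q$ such that $\mathcal M_Q$ and $\mathcal M_*$ disagree on whether $I$ is independent.*

*Proof.* If they disagree, then $I$ is independent in $\mathcal M_Q$ and violates (10) for some family of size $j\le2w$ that contains $K_Q$. Thus $|I|\le q$ and

$$|I\cap K_Q|>\operatorname{cap}(j)-\operatorname{cap}(j-1)\ge E^2\ge D.$$

So $Q$ is determined by one of the at most $q^D$ subsets of $I$ of size $D$. ∎

**Lemma 8.** *Every independent set $I$ of $\mathcal M_*$ satisfies $d(I)\le(\frac12+\frac1k)\,q(q-1)$.*

*Proof.* Put $r=\operatorname{cap}(1)$. The hypothesis on $q$ gives $\sqrt q\ge16kDE^2$. Hence $r\le4E^2w\le8E\sqrt q$, and

$$DEr\le\frac q{2k}.\tag{11}$$

Each member of $\mathcal A$ contains at most $r$ points of $I$. In particular, since $A(X-y)\in\mathcal A$, at most $r$ points of $I$ have any given first coordinate $y$.

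Call a point of $I$ *heavy* if it has at least $q/k$ neighbors in $I$. We show that at most $q/(2k)$ points are heavy. We may assume that one exists.

Draw $4kDE$ points independently and uniformly from $I$. A heavy point is *caught* if its drawn neighbors have at least $DE$ distinct first coordinates. Until this happens, (11) shows that it has at least $q/k-DEr\ge q/(2k)$ neighbors with a new first coordinate. Each draw finds one with probability at least $1/(2k)$. The expected number of draws needed to catch the point is thus at most $2kDE$. By Markov's inequality, it is caught with probability at least $1/2$. Fix an outcome in which at least half of the heavy points are caught.

We seek a nonzero polynomial $P$ of total degree at most $E$ such that $P(X,y,\pi'(X))$ is identically zero for every drawn point $(y,\pi')$. This univariate polynomial has degree less than $DE$, so each drawn point imposes at most $DE$ homogeneous linear conditions. The total number of conditions is at most

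$$4kD^2E^2=\frac{E^3}6<\binom{E+3}3.$$

The right side is the number of coefficients of $P$, so $P$ exists.

Let $(x,\pi)$ be caught. For each drawn neighbor $(y,\pi')$,

$$P(x,y,\pi(y))=P(x,y,\pi'(x))=0.$$

So $P(x,Y,\pi(Y))$ has at least $DE$ roots and degree less than $DE$, and it vanishes identically. It follows that $(x,\pi)\in A(P')$ for one of the at most $E$ irreducible factors $P'$ of $P$. Hence at most $Er$ points are caught. By (11), at most $2Er\le q/(2k)$ points are heavy.

The number of adjacent pairs in $I$ is therefore at most

$$\frac12\Big(\frac q{2k}\cdot q+q\cdot\frac qk\Big)=\frac{3q^2}{4k}\le\frac{q(q-1)}k.$$

Since $d(I)$ equals $\binom{|I|}2$ plus this number, the lemma follows. ∎

*Proof of Theorem 3.* Suppose the algorithm makes at most $B$ queries, and run it on $\mathcal M_Q$ for a uniformly random $Q$. Fix its random bits. Simulate it with the answers of $\mathcal M_*$, stopping if it attempts more than $B$ queries. Its queries and its output, if any, form at most $B+1$ sets that do not depend on $Q$.

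By Lemma 7, the probability that $\mathcal M_Q$ and $\mathcal M_*$ disagree on one of these sets is at most $(B+1)q^{-D(D-1)/2}$. If they agree on all of them, the real run equals the simulation. Its output is then independent in $\mathcal M_*$, and Lemma 8 applies. Averaging over the random bits, we get

$$\frac12+\frac2k\le\frac12+\frac1k+(B+1)\,q^{-D(D-1)/2}.$$

Thus $B+1\ge q^{D(D-1)/2}/k=(q/k)\,n^{(D-2)/2}$. Since $q\ge2k$, the theorem follows. ∎

**Corollary 3.** *Each of the following holds for infinitely many $n$.*

1. *For fixed $0<\epsilon\le1/28$, obtaining a fraction $\frac12+n^{-\epsilon}$ requires at least $n^{1/(14\epsilon)-2}$ queries.*
2. *For fixed $0<\gamma\le1/2$, obtaining a fraction $\frac12+\gamma$ requires $n^{\Omega(\log n/\log\log n)}$ queries.*

*Proof.* For the first part, take $D=\lfloor1/(7\epsilon)\rfloor-1$, a large prime $q$, and $k=\lceil2q^{1/7}\rceil$. Theorem 3 applies, and $2/k\le q^{-1/7}\le n^{-\epsilon}$.

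For the second part, take $k=\lceil2/\gamma\rceil$ and let $D$ grow. Choose a prime $q$ between $10^8k^6D^{10}$ and twice that number. Then $\log n=\Theta(D\log D)$, so $D=\Theta(\log n/\log\log n)$. ∎

## 7 Conclusion

For matroids given by an oracle and small fixed $\epsilon$, the time needed to obtain a fraction $\frac12+n^{-\epsilon}$ of the optimum is $n^{\Theta(1/\epsilon)}$. The fraction $1-1/e-\epsilon$ is obtainable deterministically in quasi-polynomial time, and no constant above $\frac12$ is obtainable with polynomially many queries.

Three questions remain. For a constant advantage over one half, the exponents in Theorem 2 and Corollary 3 differ by a factor $\log\log n$. For a cardinality constraint, Theorem 3 does not apply, and the conditional hardness in Section 3 does not exclude every advantage of the form $n^{-o(1)}$. Finally, our exponents are large, and the algorithm is far slower than the greedy algorithm of [8]. It would be useful to know the best advantage obtainable in nearly linear time.

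## Appendix: The Quality Potential

We prove Lemma 1, following [10]. Fix a set $J$ of $i$ colors and write $A=S[J]$. The move from $S$ to $S_{b,j}$ replaces $A$ by $A-b+\sigma(b)$ if $j\in J$, and by $A-b$ otherwise. The change in $f(A)$ is at least

$$\mathbf 1_{j\in J}\big[f(A+\sigma(b))-f(A)\big]-\big[f(A)-f(A-b)\big].$$

This uses submodularity if $\sigma(b)\notin A$, and monotonicity if $\sigma(b)\in A$. The same two properties give

$$\sum_{b\in S}\big[f(A+\sigma(b))-f(A)\big]\ge f(O)-f(A),$$

$$\sum_{b\in S}\big[f(A)-f(A-b)\big]\le\sum_{j\in J}\big[f(S[J])-f(S[J-j])\big].$$

Averaging over the inserted color and over all $J$ of size $i$, we obtain

$$\Gamma F_i\ge\frac i\ell\big(f(O)-F_i\big)-i\,(F_i-F_{i-1})=i\Big(\frac{f(O)}\ell-\beta F_i+F_{i-1}\Big).$$

Multiply by $\beta^{i-\ell-1}/i$ and sum over $i=1,\dots,\ell$. The coefficient of $f(O)$ is $\frac1\ell\sum_i\beta^{i-\ell-1}=1-\beta^{-\ell}=\alpha$. The remaining terms telescope to $\beta^{-\ell}F_0-F_\ell=-f(S)$. ∎
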